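\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\def\p{\partial}
\def\e{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cH{{\cal H}}
\def\cM{{\cal M}}
\def\Tr{{\rm Tr}\,}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}:\par\smallskip\noindent}

\title{\bf Self interacting scalar field in general curved spacetimes to all orders in the curvature: absence of curvature induced symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We ask whether curvature can cause spontaneous symmetry breaking (SSB) in $\phi^4$ theory with positive mass squared and non-minimal coupling. Such SSB has been reported at quadratic order in the curvature, both at one loop and in the Hartree approximation. We treat the curvature exactly, for equilibrium states at zero or finite temperature, and assume no symmetry of the metric or of the background field. At one loop we prove that the effective action on every Einstein background is bounded below by the potential of the maximally symmetric one. The terms beyond linear order in the curvature, when summed, always oppose SSB. For a conformally coupled light field in de Sitter, every truncation of the Schwinger-DeWitt series from the quadratic order onwards shows SSB, while the exact potential does not. We next derive a lower bound on the self energy for an arbitrary position dependent mass, on any complete background whose Ricci curvature is bounded below. It gives an explicit mass gap and excludes SSB in the Hartree resummed $O(N)$ theory for every $N$, with constants independent of the Weyl curvature, the topology and the temperature. An upper bound on the critical temperature of ultrastatic spacetimes with non-negative Ricci curvature also follows.
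\end{abstract}

\noindent{\bf Keywords:} Curved spacetime, effective action, symmetry breaking, Hartree approximation, heat kernel

\tableofcontents

\section{Introduction}\label{S1}

Quantum fluctuations can break a symmetry of the classical vacuum~\cite{CW}, and thermal fluctuations can restore it~\cite{DJ}. A gravitational background acts on the same fluctuations. It is therefore natural to ask whether curvature can drive spontaneous symmetry breaking (SSB), for instance during inflation or near a black hole. The general framework is described in~\cite{PT} and references therein.

For a general spacetime, the usual tool is the Schwinger-DeWitt expansion. Its quadratic order was studied in~\cite{Hu,KCV}, and it was noted in~\cite{KCV} that these terms can favour SSB near conformal coupling. Nath and Bhattacharya~\cite{NB} found at this order that $\phi^4$ theory in de Sitter shows SSB even for $m^2>0$ and $\xi>0$. They asked whether this survives at cubic order, and proposed resumming both the coupling and the curvature. Nath, Roy and Bhattacharya~\cite{NRB} then found SSB in the two particle irreducible (2PI) Hartree approximation, again with a propagator truncated at quadratic order.

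Results exact in the curvature mostly rely upon maximal symmetry. For the one loop potential in de Sitter and anti-de Sitter we refer to~\cite{Shore,Allen,BCM1}, and for the recent two loop potential in de Sitter to~\cite{BCM2}. In de Sitter the symmetry is restored at large $N$~\cite{Serreau}, whereas the Hartree equations have broken solutions for some parameters~\cite{Arai,LMT}. For black holes there are numerical studies, e.g.~\cite{QFL}. For a free massless field, a positivity theorem for the Wick square under a curvature condition was given in~\cite{Sanders}. We know of no earlier result that decides the question for the interacting field on a general four dimensional background.

We wish to give such a result here. Its conclusion is opposite to that of~\cite{NB,NRB}, and it has three parts.
\begin{enumerate}
\item Among all Einstein backgrounds with $\Lambda=3H^2>0$, de Sitter is the most favourable to one loop SSB. With the parameters normalised at the scale $H$, none of them shows SSB if $m^2+\xi R>0$ and $\lambda\le 32\pi^2/3$. Corresponding bounds hold for $\Lambda\le0$ and for any renormalisation scale, Eqs.~\eqref{chain}--\eqref{noSSB1}.
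\item At conformal coupling, the SSB of~\cite{NB} persists at cubic and at every higher finite order, Eq.~\eqref{trunc}. It is an effect of truncating a divergent series.
\item Our main result, Eq.~\eqref{main}, is a mass gap for the full position dependent Hartree equations of the $O(N)$ model, on any complete background whose Ricci curvature is bounded below. In particular, for $m^2>0$ and $\xi\ge1/72$ there is no SSB on any background with non-negative Ricci curvature, at any temperature. The required bound on the coupling holds for the values of~\cite{NB} even with a Planck scale cutoff.
\end{enumerate}

Section~\ref{S2} collects the known heat kernel estimates that we need. Sections~\ref{S3} and~\ref{S4} deal with the one loop problem. In Section~\ref{S5} we derive the bound on the self energy, which is the chief new technical step. We apply it to the Hartree equations in Section~\ref{S6}, and conclude in Section~\ref{S7}. We use the Euclidean signature and the units $c=\hbar=k_B=1$. An integral written without a measure is over spacetime.

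\section{The basic set up}\label{S2}

We consider $N$ real scalars with the action
\be
S=\int\left[\frac12|\nabla\Phi|^2+\frac12(m^2+\xi R)\Phi^2+\frac{\lambda}{4!}(\Phi^2)^2\right]\qquad(\lambda>0),
\ee
on a connected, complete Riemannian four-manifold $\cM$. A cubic coupling would break the symmetry explicitly, so we omit it. The sphere $S^4$ describes de Sitter in the Bunch-Davies state, and the Euclidean Schwarzschild metric describes the Hartle-Hawking state. A static spacetime without horizons at temperature $T=\beta^{-1}$ is described by giving the Euclidean time the period $\beta$. The temperature is thus part of the geometry, and a bound uniform in $\cM$ is also uniform in $T$.

Let $W(x)$ be locally bounded and bounded below. We denote the diagonal of the heat kernel of $\cH_W=-\Delta+W$ by $D_W(t,x)$, and put $D=D_0$. The Feynman-Kac formula reads
\be
D_W(t,x)=D(t,x)\,\mathbb{E}_x\exp\left(-\int_0^t W(X_s)\,ds\right),
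\label{FK}
\ee
where the average is over Brownian loops based at $x$. By the spectral theorem, $\p_tD\le0$.

We shall use the following published results. If $R_{ab}\ge\Lambda g_{ab}$, the Cheeger-Yau theorem~\cite{CY} gives
\be
D(t,x)\ge D^{(\Lambda)}(t),
\label{CY}
\ee
where $D^{(\Lambda)}$ belongs to the simply connected space of constant curvature $\Lambda/3$. If $R_{ab}\ge-kg_{ab}$ with $k\ge0$, every positive solution of $\p_tu=\Delta u$ obeys
\be
|\nabla\ln u|^2-\left(1+\tfrac23kt\right)\p_t\ln u\le\frac2t+2k+\frac23k^2t.
\label{LY}
\ee
This is the Li-Yau inequality~\cite{LY} in the form given in~\cite{BQ} and in Theorem~1.2 of~\cite{LX}. Its right hand side is at most $(1+\frac23kt)(2/t+k)$.

If $R_{ab}\ge3H^2g_{ab}$ with $H>0$, one also has (cf.~\cite{BQ,BG})
\be
|\nabla\ln u|^2\le\alpha\,(\p_t\ln u+\gamma),\qquad \alpha=e^{-2H^2t},\qquad\gamma=\frac{4H^2}{e^{2H^2t}-1}.
\label{LYp}
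\ee
We recall the proof for completeness. Put $h=\ln u$ and $F=|\nabla h|^2-\alpha(\p_th+\gamma)$. Bochner's formula and $2|\nabla\nabla h|^2\ge\frac12(\Delta h)^2\ge-\gamma\Delta h-\gamma^2/2$ give
$$(\Delta+2\nabla h\cdot\nabla-\p_t)F\ge(\gamma+6H^2)|\nabla h|^2-(\gamma-\alpha')\p_th+(\alpha\gamma)'-\frac{\gamma^2}{2}=(\gamma+6H^2)F.$$
Here $\cM$ is compact, and $F\to-\infty$ as $t\to0$ for smooth positive initial data. The maximum principle gives $F\le0$. For the heat kernel, we shift the initial time and let the shift tend to zero.

We shall treat three situations together, each labelled by a constant $k$ and a function $\theta(t)$:
\be
\begin{array}{llll}
{\rm (a)}& R_{ab}\ge-kg_{ab}, & k\ge0, & \theta=1;\\[3pt]
{\rm (b)}& R_{ab}\ge3H^2g_{ab}, & k=0, & \theta=\left[2H^2t/(1-e^{-2H^2t})\right]^2;\\[3pt]
{\rm (c)}& \cM=S^1_\beta\times\Sigma,\ \ R_{ab}\ge0, & k=0, & \theta=\sum_{n\in\mathbb Z}e^{-n^2\beta^2/4t}.
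\end{array}
\label{cases}
\ee
In each case $\theta$ is non-decreasing and $\theta(0^+)=1$. Let us define $L(t,x)$ by
\be
D=\frac{\theta(t)\,e^{-kt}}{(4\pi t)^2}\,e^{L}.
\ee
Then
\be
L\ge0,\qquad \tfrac14|\nabla L|^2\le\left(1+\tfrac23kt\right)\p_tL,\qquad 0\le t\p_tL\le2+kt.
\label{L}
\ee
To see this in cases (a) and (b), we apply Eq.~\eqref{LY} or~\eqref{LYp} to the heat kernel $u=K(t;x,y)$ and set $y=x$. Since $K$ is symmetric, $\nabla\ln D=2\nabla_x\ln K|_{y=x}$, which gives the second inequality. Hence $\p_tL\ge0$, and $L(0^+,x)=0$ gives the first. The last follows from $\p_tD\le0$ and $\theta'\ge0$. In case (c) the heat kernel factorises, and $L$ is that of $\mathbb R\times\Sigma$ in case (a) with $k=0$.

\section{One loop effective potential to all orders in the curvature}\label{S3}

In this and the next section we take $N=1$ and an Einstein background, $R_{ab}=\Lambda g_{ab}$. We abbreviate
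$$M^2=m^2+\xi R>0,\qquad U=\frac12\lambda\phi^2,\qquad\bar\lambda=\frac{\lambda}{32\pi^2}.$$
The background field $\phi(x)$ is any smooth function of compact support. The effective action, normalised by $\Gamma[0]=0$, is the $\e\to0$ limit of
\be
S[\phi]+\frac12\int_\e^\infty\frac{dt}{t}e^{-M^2t}\int(D-D_U)-\frac{1}{32\pi^2}\int\int_{M^2}^{M^2+U}ds\left[\frac1\e-\Big(s-\frac R6\Big)E_1(\e\mu^2)\right],
\label{Gamma}
\ee
where $E_1(z)=\int_z^\infty e^{-y}dy/y$. The last term contains the $\overline{\rm MS}$ counterterms for $m^2$, $\xi$ and $\lambda$. By one loop SSB we mean that $\Gamma[\phi]<0$ for some $\phi$.

We first remove the non-locality, following the argument of Symanzik~\cite{Sym}. Jensen's inequality gives $\exp(-\int_0^tU(X_s)ds)\le t^{-1}\int_0^te^{-tU(X_s)}ds$. Inserting this into Eq.~\eqref{FK}, and using $\int dx\,K(s;x,y)K(t-s;y,x)=D(t,y)$, we find
\be
\int(D-D_U)\ge\int D\left(1-e^{-tU}\right),
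\label{GTS}
\ee
with equality for constant $U$. We next write
\be
(4\pi t)^2D(t,x)=1+\frac{Rt}{6}+Q(t,x).
\ee
The remainder $Q={\cal O}(t^2)$ contains all the terms of quadratic and higher order in the curvature, together with the thermal and topological effects. Now
$$\int_\e^\infty\frac{dt}{t^2}\Big(1+\frac{Rt}{6}\Big)e^{-st}=\frac{e^{-\e s}}{\e}-\Big(s-\frac R6\Big)E_1(\e s).$$
Eqs.~\eqref{Gamma} and~\eqref{GTS} therefore give $\Gamma[\phi]\ge\int[\frac12|\nabla\phi|^2+V(x,\phi)]$, where
\begin{align}
V(x,\phi)&=V_{\rm lin}(\phi)+\frac{1}{32\pi^2}\int_0^\infty\frac{dt}{t^3}\,Q(t,x)\,e^{-M^2t}\left(1-e^{-Ut}\right),\label{V}\\
V_{\rm lin}(\phi)&=\frac12M^2\phi^2+\frac{\lambda\phi^4}{4!}+\frac{1}{32\pi^2}\int_{M^2}^{M^2+U}ds\left[\Big(s-\frac R6\Big)\ln\frac{s}{\mu^2}-s\right].
\end{align}
Thus $V_{\rm lin}$ is the potential in the linear curvature approximation, with $\xi R$ kept in the mass. On the maximally symmetric space, Eq.~\eqref{V} is the exact one loop potential, which we call $V_\Lambda$. By Eq.~\eqref{CY}, $Q(t,x)\ge Q_\Lambda(t)$. It remains to find the sign of $Q_\Lambda$.

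For $\Lambda=0$ we have $Q_\Lambda=0$. For $\Lambda=3H^2>0$, case (b) of Eq.~\eqref{L} and $z/(1-e^{-z})\ge1+z/2$ give $(4\pi t)^2D\ge(1+H^2t)^2$. Since $R/6=2H^2$,
\be
Q\ge Q_\Lambda\ge H^4t^2.
\label{Qp}
\ee
For $\Lambda<0$ we choose units with $\Lambda=-3$. The spectral representation on hyperbolic space~\cite{Camp} gives
$$(4\pi t)^2D^{(\Lambda)}=2t^2e^{-9t/4}\int_0^\infty dp\,p\Big(p^2+\frac14\Big)\tanh(\pi p)\,e^{-tp^2}\ge e^{-9t/4}\Big(1+\frac t4-\frac{17t^2}{480}\Big).$$
Here we wrote $\tanh\pi p=1-2/(e^{2\pi p}+1)$, and dropped $e^{-tp^2}$ in the second piece. On the other hand, $(1-2t)e^{9t/4}=1+t/4-63t^2/32-\cdots$, where all further coefficients are negative. Hence $(4\pi t)^2D^{(\Lambda)}\ge1-2t$, and $Q_\Lambda\ge0$ once again.

We conclude that on every complete Einstein background, and for every $\phi(x)$,
\be
\Gamma[\phi]\ge\int\left[\frac12|\nabla\phi|^2+V(x,\phi)\right],\qquad V(x,\phi)\ge V_\Lambda(\phi)\ge V_{\rm lin}(\phi).
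\label{chain}
\ee
{\it If the linear curvature potential shows no SSB, then neither the higher curvature terms, nor the temperature, nor an inhomogeneous field can produce it.}

\section{Spontaneous symmetry breaking at one loop}\label{S4}

Let us make this quantitative. With $s=M^2+U$, we have
\be
2\frac{\p V_\Lambda}{\p\phi^2}\ge\frac23M^2+\frac s3+\bar\lambda\left[\Big(s-\frac R6\Big)\ln\frac{s}{\mu^2}-s+\frac{H^4}{s}\right],
\label{slope}
\ee
where the last term comes from Eq.~\eqref{Qp} and is omitted for $\Lambda\le0$.

Suppose first that $\Lambda>0$ and $\mu=H$. The function $(z-2)\ln z$ is negative only for $1<z<2$, where it is at least $-(2-z)(z-1)\ge-1/4$. Thus $(z-2)\ln z+1/z>0$, and the square bracket exceeds $-s$.

For general $\Lambda$ and $\mu$, put $r=|R|/6M^2$. We split the logarithm at $M^2$, and use $|s-R/6|\le(1+r)s$ and $M^2\ln(s/M^2)\le s$. The bracket is then at least $-s(1+r)(1+|\ln(M^2/\mu^2)|)$.

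Therefore, if either
\be
\Lambda>0,\quad\mu=H,\quad\bar\lambda\le\frac13,\qquad\text{or}\qquad\bar\lambda\Big(1+\frac{|R|}{6M^2}\Big)\Big(1+\Big|\ln\frac{M^2}{\mu^2}\Big|\Big)\le\frac13,
\label{cond1}
\ee
we have
\be
\Gamma[\phi]\ge\int\left[\frac12|\nabla\phi|^2+\frac13(m^2+\xi R)\phi^2\right],
\label{noSSB1}
\ee
and $\phi=0$ is the unique global minimum.

\head{The Schwarzschild spacetime}
Here $V_\Lambda$ is the flat, zero temperature Coleman-Weinberg potential. A theory that is unbroken at one loop in the Minkowski vacuum is thus unbroken in the Hartle-Hawking state, for every mass of the black hole. This includes black holes much smaller than the Compton wavelength of the field, for which the curvature expansion fails.

\head{The de Sitter spacetime}
Constant fields on $S^4$ saturate the bound by $V_\Lambda$ in Eq.~\eqref{chain}. Hence one loop SSB occurs on some Einstein background with a given $\Lambda>0$ if and only if it occurs in de Sitter.

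The values used in~\cite{NB} are $\lambda=0.1$, $\xi=0.125$, $\Lambda=30\,{\rm GeV}^2$, $m=5\times10^{-4}\,{\rm GeV}$ and $\mu\sim3\times10^{-25}\,{\rm GeV}$. For these, the left hand side of the second condition in Eq.~\eqref{cond1} is less than $0.09$. So there is no SSB.

Let us see why the expansion indicates otherwise. Take $\xi=1/6$, and for the moment $H=1$. The eigenvalues on $S^4$ are $l(l+3)$, with degeneracies $(l+1)(l+2)(2l+3)/6$, and the volume is $8\pi^2/3$. This gives
$$(4\pi t)^2e^{-\xi Rt}D^{(\Lambda)}=-t^2Z'(t),\qquad Z(t)=\sum_{l\ge0}(2l+1)e^{-l(l+1)t}.$$
In terms of the Bernoulli numbers, $Z$ has the asymptotic expansion~\cite{Mul}
$$Z\sim\frac{e^{t/4}}{t}\Big[1+\sum_{j\ge1}\frac{(1-2^{1-2j})|B_{2j}|}{j!}t^j\Big]=\sum_{j\ge0}c_jt^{j-1}.$$
Every $c_j$ is positive, for example $c_2=1/15$ and $c_3=4/315$. The Schwinger-DeWitt series is $\sum_j(1-j)c_j(H^2t)^j$. Truncating it at any order $n\ge2$ gives a potential with
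\be
V_{(n)}''(0)=m^2+2H^2+\bar\lambda\Big[m^2\Big(\ln\frac{m^2}{\mu^2}-1\Big)-\sum_{j=2}^n(j-1)!\,c_j\frac{H^{2j}}{m^{2j-2}}\Big].
\label{trunc}
\ee
This is negative for sufficiently small $m/H$. The SSB thus survives at cubic order and at every higher order, although Eq.~\eqref{noSSB1} excludes it for the exact potential. No finite order computation could have settled the question.

\section{A lower bound on the self energy in a general curved spacetime}\label{S5}

We now wish to resum the coupling and drop the Einstein condition. The resummed theory has a Landau pole, so we keep a finite proper time cutoff $\e$, with $\e\mu^2\le1/4$. The Hartree self energy is proportional to the coincident propagator
\be
G_W(x)=\int_\e^\infty D_W(t,x)\,dt,
\ee
where $W(x)$ is an unknown function. We assume $\cH_W\ge0$, as is necessary for the propagator to exist. Since $G_W$ is of order $1/\e$, a useful bound must reproduce this leading term exactly. We define
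\be
w(t)=\frac{\theta(t)e^{-\mu^2t}}{(4\pi t)^2},\qquad A_\theta=\int_\e^\infty(1+\mu^2t)\,w\,dt,\qquad B_\theta=\int_\e^\infty t\,w\,dt.
\ee
For $\theta=1$ these constants are
$$A=\frac{e^{-\e\mu^2}}{16\pi^2\e},\qquad B=\frac{E_1(\e\mu^2)}{16\pi^2}>\frac{1}{16\pi^2}.$$
Below, $\psi$ is any real smooth function of compact support.

\head{The trace inequality}
We use a trial density matrix, in the spirit of the flat space bounds of Berezin and Kr\"oger~\cite{Ber,Kro}. Fix $t$ and a $C^1$ function $b(x)$, and put
$$f=|\psi|e^{-b/2},\qquad\rho=f\,e^{t\Delta}f.$$
The operator $\rho$ is positive, with $\Tr\rho=\int Df^2$. Let $r_i>0$ be its non-zero eigenvalues and $e_i$ its orthonormal eigenfunctions. The latter are Lipschitz and vanish outside the support of $\psi$. Using $\nabla_x\cdot\nabla_yK|_{y=x}=\frac12\Delta D-\p_tD$ and integrating by parts, we find
\be
\sum_ir_i\langle e_i,\cH_We_i\rangle=\int\left[D\left(|\nabla f|^2+Wf^2\right)-f^2\p_tD\right].
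\label{energy}
\ee
The Lieb-Thirring trace inequality~\cite{LT,Araki} states that, for $p\ge1$,
$$\Tr(fe^{t\Delta}f)^p\le\Tr f^pe^{pt\Delta}f^p=\int f^{2p}D(pt,x).$$
It is an equality at $p=1$. Using $r\ln r\le(r^p-r)/(p-1)$ and letting $p\to1^+$, as is familiar for matrices~\cite{HP}, we obtain
\be
\sum_ir_i\ln r_i\le\int f^2\left(D\ln f^2+t\p_tD\right).
\label{entropy}
\ee

Now take a bounded smooth domain $\Omega$ containing the support of $\psi$, with Dirichlet conditions. For compact $\cM$ we may take $\Omega=\cM$. On $L^2(\Omega)$ put $X=-t\cH_W+\ln(\psi^2+\eta)$, with $\eta>0$. Then
\be
\int_\Omega(\psi^2+\eta)D^\Omega_W\ \ge\ \Tr e^X\ \ge\ \sum_ie^{\langle e_i,Xe_i\rangle}\ \ge\ \sum_ir_i\left(1+\langle e_i,Xe_i\rangle-\ln r_i\right).
\ee
The first step is the Golden-Thompson inequality $\Tr e^{Y_1+Y_2}\le\Tr e^{Y_1}e^{Y_2}$~\cite{GT}. The second is Jensen's inequality, and the third is $e^x\ge r(1+x-\ln r)$. We insert Eqs.~\eqref{energy} and~\eqref{entropy}, and use $\ln(\psi^2+\eta)\ge\ln f^2+b$. The terms containing $\p_tD$ cancel, and so do those containing $\ln f^2$. Letting $\eta\to0$ and using $D_W^\Omega\le D_W$, we arrive at
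\be
\int\psi^2D_W\ge\int De^{-b}\left[(1+b-tW)\psi^2-t\big|\nabla\psi-\tfrac12\psi\nabla b\big|^2\right].
\label{trace}
\ee

\head{The choice of $b$}
The Ricci bound gives no upper limit on $D$, which is large at high temperature or in a small volume. We choose $b$ so that $De^{-b}$ remains bounded all the same:
\be
v=\max\Big(1-\frac L4,\,0\Big),\qquad\omega=e^{1-v^2},\qquad\chi=L-\ln\omega,\qquad b=\mu^2t+\chi.
\ee
With these definitions,
$$De^{-b}=we^{-kt}\omega,\qquad1\le\omega\le e,\qquad\frac{d\ln\omega}{dL}=\frac v2,\qquad\chi\ge3-4v+v^2\ge0.$$
To remove the factor $\omega$ multiplying $W$, we add the expectation value of $\cH_W$ in $\sqrt{4-\omega}\,\psi$, which is non-negative. Expanding the squares gives
\begin{align}
\int\omega\left[W\psi^2+\big|\nabla\psi-\tfrac12\psi\nabla\chi\big|^2\right]&\le4\langle\psi,\cH_W\psi\rangle-\int\omega\psi\nabla\psi\cdot\nabla L\nonumber\\
&\quad+\frac14\int\omega\left[\Big(1-\frac v2\Big)^2+\frac{\omega v^2}{4(4-\omega)}\right]|\nabla L|^2\psi^2\nonumber\\
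&\le4\langle\psi,\cH_W\psi\rangle+4e\|\nabla\psi\|^2+\frac14\int\omega q\,|\nabla L|^2\psi^2,
\label{IMS}
\end{align}
where we used $|\omega\psi\nabla\psi\cdot\nabla L|\le4e|\nabla\psi|^2+\omega^2\psi^2|\nabla L|^2/16e$, and abbreviated
$$q=\Big(1-\frac v2\Big)^2+\frac{\omega v^2}{4(4-\omega)}+\frac{e^{-v^2}}{4}.$$

We need two properties of $q$. First, $\omega(v^2+\frac38)=\omega(\frac{11}8-\ln\omega)\le e^{3/8}<\frac32$. Hence $\omega v^2\le\frac38(4-\omega)$, so that $q\le43/32$ and $\omega q\le11/3$. Second, $e^{-v^2}\le1-\frac35v^2$ for $0\le v\le1$, by convexity in $v^2$. Therefore
\be
\chi-2\Big(q-\frac v2\Big)\ge\frac5{16}-v+\frac45v^2=\frac45\Big(v-\frac58\Big)^2\ge0.
\label{square}
\ee

We can now use Eq.~\eqref{L}. Put $\tau=t\p_tL$, so that $0\le\tau\le2+kt$. Then
$$\omega q\tau=t\p_t\omega+\omega\Big(q-\frac v2\Big)\tau\le t\p_t\omega+\omega\chi+\omega q\,kt,$$
by Eq.~\eqref{square} and $\chi\ge0$. It follows that
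\be
\frac t4\omega q|\nabla L|^2\le\Big(1+\frac23kt\Big)\omega q\tau\le t\p_t\omega+\omega\chi+9kt(1+kt).
\label{cost}
\ee
Substituting Eqs.~\eqref{IMS} and~\eqref{cost} into Eq.~\eqref{trace}, we see that $\chi$ drops out:
\be
\int\psi^2D_W\ge we^{-kt}\left\{\int\left[\omega(1+\mu^2t)-t\p_t\omega-9kt(1+kt)\right]\psi^2-4t\langle\psi,\cH_W\psi\rangle-11t\|\nabla\psi\|^2\right\}.
\label{fixedt}
\ee

\head{The proper time integral}
Since $\theta'\ge0$, we have $-\p_t(twe^{-kt})\le(1+\mu^2t+kt)we^{-kt}$. Integrating by parts, and dropping a non-positive boundary term at $t=\e$, we get
$$\int_\e^\infty twe^{-kt}\,\p_t\omega\,dt\le\int_\e^\infty(1+\mu^2t+kt)\,we^{-kt}(\omega-1)\,dt.$$
The $t$ integral of the coefficient of $\psi^2$ in Eq.~\eqref{fixedt} is thus at least
$$\int_\e^\infty we^{-kt}\left[1+\mu^2t-11kt(1+kt)\right]dt.$$
For $k=0$ this equals $A_\theta$. For $k>0$ we have $\theta=1$. We then use $(1+kt)e^{-kt}\le1$, $e^{-kt}\ge1-kt$ and $\mu^2\int_\e^\infty t^2w\,dt\le1/16\pi^2<B$, to find the lower bound $A-13kB$.

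In all three cases of Eq.~\eqref{cases}, and for every $W$ with $\cH_W\ge0$, we have therefore proved
\be
\int\psi^2G_W\ \ge\ (A_\theta-13kB)\|\psi\|^2-4B_\theta\langle\psi,\cH_W\psi\rangle-11B_\theta\|\nabla\psi\|^2.
\label{key}
\ee
The derivation applies equally to the Dirichlet problem in $\Omega$, for $\psi$ supported in $\Omega$.

\section{Non-perturbative analysis in the Hartree approximation}\label{S6}

Let the background field $\phi(x)$ point along a fixed internal direction. We write $G_\sigma=G_{W_\sigma}$ and $G_\pi=G_{W_\pi}$ for the radial and transverse modes, and $M_0^2=m_0^2+\xi_0R$ for the bare mass term. The 2PI Hartree equations read (e.g.~\cite{BBRS,LMT,NRB})
\begin{align}
W_\sigma&=M_0^2+\lambda_1\left[\phi^2+G_\sigma+(N-1)G_\pi\right]+2\lambda_2\left(\phi^2+G_\sigma\right),\nonumber\\
W_\pi&=M_0^2+\lambda_1\left[\phi^2+G_\sigma+(N-1)G_\pi\right]+2\lambda_2G_\pi,\label{gap}\\
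P\phi&=0,\qquad P=-\Delta+W_\sigma-\nu\phi^2.\label{eom}
\end{align}
The second equation is absent for $N=1$. We consider locally bounded solutions with $\cH_{W_\sigma},\cH_{W_\pi}\ge0$. About the bare couplings we assume only that
$$\lambda_1,\lambda_2\ge0,\qquad\kappa_0\equiv N\lambda_1+2\lambda_2>0,\qquad0\le\nu\le\tfrac23(\lambda_1+2\lambda_2).$$
This includes the Gaussian variational scheme, where $\lambda_1=\lambda_2=\nu/2$. It includes the usual 2PI renormalisation, where $\nu=\lambda/3$ and $\lambda_{1,2}\ge\lambda/6$. It also includes the large $N$ equations, which have the form of the $N=1$ equations with $\nu=0$.

We define the renormalised parameters by
\be
\frac1\kappa=\frac1{\kappa_0}+B,\qquad\frac{m^2}{\kappa}=\frac{m_0^2}{\kappa_0}+A,\qquad\frac{\xi-1/6}{\kappa}=\frac{\xi_0-1/6}{\kappa_0},
\label{ren}
\ee
with $\kappa=(N+2)\lambda/6$. For $\mu=m$, the parameter $m$ is the physical Hartree mass in the symmetric Minkowski vacuum. For general $\mu$, the $\overline{\rm MS}$ mass squared is $m^2+\kappa\mu^2/16\pi^2$, up to terms of order $\e\mu^4$. Let
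\be
\delta=\kappa B=\frac{(N+2)\lambda}{96\pi^2}E_1(\e\mu^2),\qquad\delta_\theta=\kappa B_\theta\ge\delta.
\ee
Then $\kappa=(1-\delta)\kappa_0$ and $(1-\delta)\xi_0=\xi-\delta/6$, so the Landau pole lies at $\delta=1$. Finally, we put
\be
m_*^2=\inf_{\cM}\left[m^2+\Big(\xi-\frac\delta6\Big)R\right]+\kappa(A_\theta-A)-13\,\delta k.
\label{mstar}
\ee

Suppose that $\delta_\theta\le1/12$, which implies $\kappa_0B_\theta\le1/11$, and that $m_*^2>0$. Take $\|\psi\|=1$, and denote the expectation values in $\psi$ by $\langle\cdot\rangle$. We abbreviate
$$E_{\sigma,\pi}=\langle\cH_{W_{\sigma,\pi}}\rangle,\qquad C=A_\theta-13kB-11B_\theta\|\nabla\psi\|^2.$$
Eq.~\eqref{key} gives $\langle G_\sigma\rangle\ge C-4B_\theta E_\sigma$. The same lower bound holds for $\langle G_\pi\rangle$. This is clear if $\langle G_\pi\rangle\ge\langle G_\sigma\rangle$. Otherwise $E_\sigma-E_\pi=2\lambda_2\langle\phi^2+G_\sigma-G_\pi\rangle\ge0$, and we apply Eq.~\eqref{key} to $W_\pi$. The first of Eqs.~\eqref{gap} now yields
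\be
(1+4\kappa_0B_\theta)E_\sigma\ge(1-11\kappa_0B_\theta)\|\nabla\psi\|^2+\frac{m_*^2}{1-\delta}+(\lambda_1+2\lambda_2)\langle\phi^2\rangle.
\ee
The gradient term is non-negative. Also $1+4\kappa_0B_\theta<3/2$, so that after division by this factor the coefficient of $\langle\phi^2\rangle$ is at least $\nu$. We have thus obtained our main result:
\be
\boxed{\ \delta_\theta\le\frac1{12}\ \text{ and }\ m_*^2>0\quad\Longrightarrow\quad P\ \ge\ \frac{m_*^2}{1-\delta+4\delta_\theta}\ \ge\ \frac34m_*^2\ }
\label{main}
\ee
{\it It holds for every $N$, every $\phi(x)$ and every solution of Eqs.~\eqref{gap}, on every background listed in Eq.~\eqref{cases}.}

This excludes SSB, even with a field that does not decay at infinity. Let $P\phi=0$ and $c=3m_*^2/4$, and let $I(r)$ be the integral of $\phi^2$ over a geodesic ball of radius $r$. Take a function $\zeta$ which equals unity in this ball and falls linearly to zero over a further distance $c^{-1/2}$. Then
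$$cI(r)\le\langle\zeta\phi,P\zeta\phi\rangle=\int|\nabla\zeta|^2\phi^2\le c\left[I(r+c^{-1/2})-I(r)\right].$$
So $I(r)$ doubles at each step, and either $\phi\equiv0$ or $I(r)$ grows at least exponentially. There is thus no non-zero normalisable solution. There is also no non-zero bounded solution if the volume grows subexponentially, as it does for $R_{ab}\ge0$ and for asymptotically flat backgrounds.

\head{Existence of the symmetric solution}
Let us check that the equations do have a solution under the hypotheses of Eq.~\eqref{main}. For $\phi=0$ it suffices to solve $W=M_0^2+\kappa_0G_W$. On a domain $\Omega$ as in Section~\ref{S5}, we minimise
$$J[Y]=\frac1{2\kappa_0}\int_\Omega Y^2+\int_\e^\infty\frac{dt}t\int_\Omega D^\Omega_{M_0^2+Y}\qquad\text{over}\quad0\le Y\in L^2(\Omega).$$
By the Feynman-Kac formula and Fatou's lemma, $J$ is strictly convex and lower semicontinuous. It is coercive, and finite for a large constant $Y$. So it has a minimiser, and the finiteness of $J$ forces the lowest eigenvalue $E$ of the corresponding operator to be positive. Variation by bounded functions gives $Y=\kappa_0G_W^\Omega$ with $W=M_0^2+Y$. The constraint $Y\ge0$ is inactive, since $G_W^\Omega>0$.

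Now $m_*^2>0$ implies that $M_0^2$ is bounded below. For $t\ge\e$ we have
\be
D^\Omega_W(t,x)\le e^{-E(t-\e)}e^{-\e\inf M_0^2}D(\e,x).
\label{dom}
\ee
Thus $Y$ is bounded, and the Dirichlet version of Eq.~\eqref{main} gives $E\ge3m_*^2/4$ for every $\Omega$. As $\Omega$ exhausts $\cM$, Eq.~\eqref{dom} bounds the functions $Y$ and the tails of their $t$ integrals locally uniformly. Interior parabolic regularity then makes them locally equicontinuous. A subsequence converges locally uniformly, and dominated convergence in Eq.~\eqref{FK} shows that the limit solves the gap equation on $\cM$.

\head{Backgrounds with non-negative Ricci curvature}
We take case (a) with $k=0$, $m^2>0$ and $\delta\le1/12$. If $\xi\ge\delta/6$, and in particular if $\xi\ge1/72$, then $m_*^2\ge m^2$. There is no SSB, and the spectrum of the symmetric state lies above $m^2/(1+3\delta)$. For $\mu=m$ the exact flat space value is $m^2$, so the bound is sharp up to the factor $1+3\delta$. On Ricci flat backgrounds such as Schwarzschild, no condition on $\xi$ is needed. For $N=1$, $\lambda=0.1$, $\mu=m=5\times10^{-4}\,{\rm GeV}$ and $\e^{-1/2}=10^{19}\,{\rm GeV}$, we have $\delta\simeq0.03$.

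The threshold $\xi=\delta/6$ cannot be lowered in a statement that holds for all curvatures. Indeed, for $N=1$ and $\nu>0$, a constant broken solution on $S^4$ has $W=\nu\phi^2>0$ and
$$m_0^2+12\xi_0H^2+(\kappa_0/\nu-1)W+\kappa_0G_W=0.$$
If $\xi<\delta/6$ then $\xi_0<0$. Take $W$ to be a small fixed multiple of $H^2$. As $H\to\infty$ we have $G_W\le e^{-\e W}D^{(\Lambda)}(\e)/W\to0$, so the left hand side becomes negative. It is positive for large $W$, and hence a root exists. This example may require curvatures beyond the cutoff.

\head{Einstein backgrounds with $\Lambda>0$}
The shift $\delta/6$ reflects the running of $\xi$, and it disappears if we normalise at $\mu=H$. In case (b) we have $1+2H^2t\le\theta\le(1+2H^2t)^2$, which gives
$$A_\theta-A\ge2H^2B+\frac{H^2}{16\pi^2},\qquad B_\theta-B\le\frac1{2\pi^2}.$$
Since $R=12H^2$, the term $2H^2B$ cancels $\delta R/6$ in Eq.~\eqref{mstar}, and
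\be
m_*^2\ge m^2+\frac{\kappa H^2}{16\pi^2}+\xi R.
\ee
For $\delta+\kappa/2\pi^2\le1/12$, there is therefore no SSB whenever $m^2+\xi R\ge0$ at the scale $H$. This includes minimal coupling, in de Sitter and in every other such background.

\head{General backgrounds}
In case (a) with $\delta\le1/12$, Eq.~\eqref{main} applies as soon as
\be
\inf_{\cM}\left[m^2+\xi R-\frac{\delta R}{6}\right]>13\,\delta k.
\ee
Curvature can thus move the boundary of the symmetric phase in favour of SSB only by an amount linear in the Ricci tensor. A destabilising term of order $\lambda R^2/m^2$ cannot dominate for a light field.

The one loop theory on a general background can be treated in the same manner. For $N=1$, with $W=M^2+\lambda\phi^2/2\ge0$ and $\delta=\lambda B/2$, its field equation is $P_1\phi=0$, where
$$P_1=-\Delta+M^2+\frac\lambda6\phi^2+\frac\lambda2\Big[G_W-A+B\Big(W-\frac R6\Big)\Big].$$
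Eq.~\eqref{key} gives
$$P_1\ge(1-15\delta)(-\Delta)+\frac\lambda6(1-9\delta)\phi^2+(1-3\delta)M^2-\delta\Big(\frac R6+13k\Big).$$
For $\delta\le1/15$, SSB is excluded as before if the last two terms together have a positive infimum.

\subsection{Phase transition at finite temperature}\label{S6a}

Let us finally allow $m^2<0$, and consider the ultrastatic case (c). Comparing the sum over $n$ with an integral gives $\theta-1\le T\sqrt{4\pi t}$. Hence $B_\theta-B\le T/8\pi\mu$. We also have
$$\int_\e^\infty\frac{\theta-1}{(4\pi t)^2}\,dt\ge\frac{T^2}{12}\left(1-e^{-\beta^2/4\e}\right),\qquad T\int_0^\infty\frac{1-(1+\mu^2t)e^{-\mu^2t}}{(4\pi t)^{3/2}}\,dt=\frac{T\mu}{8\pi},$$
and $A_\theta-A$ is at least the difference of these two quantities. We normalise the parameters at $\mu=\kappa T$, and assume $\delta\le1/24$. Then $\delta_\theta\le1/24+1/8\pi<1/12$. By Eq.~\eqref{main}, the symmetry is restored whenever
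\be
\frac{(N+2)\lambda T^2}{72}\left(1-\frac{3\kappa}{2\pi}-e^{-\beta^2/4\e}\right)>-\inf_\Sigma\left[m^2+\Big(\xi-\frac\delta6\Big)R\right].
\label{Tc}
\ee
For $N=1$, the leading terms give $T_c^2=-24(m^2+\xi R)/\lambda$, which is the lowest order estimate of~\cite{NB}. Eq.~\eqref{Tc} turns this estimate into an upper bound, valid for arbitrarily large and inhomogeneous non-negative spatial Ricci curvature. Above it, not even a metastable broken solution exists.

\section{Conclusion}\label{S7}

We have studied SSB in $\phi^4$ theory without expanding in the curvature, the temperature or the derivatives of the background field. On Einstein backgrounds, Eq.~\eqref{chain} shows that the maximally symmetric space has the lowest one loop potential, and that the summed higher curvature terms always oppose SSB. The inequality $Q\ge0$ holds at each proper time separately, so this remains true if only short distance fluctuations are kept. On general backgrounds, Eq.~\eqref{main} gives a mass gap for the Hartree resummed $O(N)$ model, and its only geometric input is the Ricci curvature. This provides the joint treatment of coupling and curvature proposed in~\cite{NB}, and shows that the symmetry breaking found there does not occur in equilibrium.

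Our statements concern the one loop and Hartree approximations, and do not include the sunset diagram. The resummed result needs a cutoff below the Landau pole, and we have not tried to optimise the constant $1/12$. We have also assumed a complete real Euclidean section. The Lorentzian Kerr spacetime and states out of equilibrium are therefore not covered. It would be interesting to extend Eq.~\eqref{key} to gauge field loops, for which the curvature enters the wave operator as a matrix.

\end{document}
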